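\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\xs}{x^{\star}}
\newcommand{\xh}{\widehat{x}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tG}{\widetilde{G}}

\title{Near-Optimal Sample Sizes for Distributed Learning\\ with Sparse Heterogeneous Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ devices that each fit a linear model to their own data. The model at a root node has $s$ non-zero entries, and models at adjacent nodes of a graph $G$ differ in at most $s'$ entries. For sub-Gaussian designs and an unknown graph of diameter $D$, Richards, Negahban and Rebeschini proved that Total Variation Basis Pursuit (TVBP) recovers all the models from $s+n^2Ds'$ samples, up to logarithmic factors. Under the same assumptions, we give a polynomial-time method without tuning parameters that needs only $s+ns'$. This is optimal up to a logarithmic factor, even among methods that are given $G$. When $G$ is known, we reach the same order with one linear program, is stable to noise, and does not need any node to hold $s$ samples. Finally, we locate the phase transition of TVBP for high-dimensional Gaussian designs, including its constant. The earlier bound turns out to be tight for TVBP, and its loss with distinct design matrices is inherent, which answers a question of those authors.
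\end{abstract}

\section{Introduction}
Data gathered by a network of devices rarely come from a single population. One common model is then biased, while a separate model for each device requires every device to hold enough data for its own high-dimensional problem. Joint estimation is meant to do better when the local models are different but related.

Richards, Negahban and Rebeschini \cite{RNR} formalised this with a graph $G$ on the $n$ devices. The signal at a root is $s$-sparse, and the signal changes by an $s'$-sparse vector along each edge. Such a collection has at most $s+(n-1)s'$ degrees of freedom. Their main theorem states that \emph{Total Variation Basis Pursuit} (TVBP) recovers it, without knowledge of $G$, from order $s+n^2Ds'$ samples, where $D$ is the diameter of $G$. Here and in the rest of the introduction we omit logarithmic factors. For a path this bound is $s+n^3s'$.

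In this work we ask where the extra factor $nD$ comes from. It could be due to the analysis, to the estimator, or to not knowing the graph. We find that the factor $n$ is due to the estimator, that the factor $D$ is the price of a guarantee that is uniform over all signals, and that both can be removed.

\subsection{Our Contribution}
Our main result, Theorem \ref{thm:main}, has the hypotheses of \cite[Theorem 1]{RNR} and lowers the total sample size from $s+n^2Ds'$ to $s+ns'$. The method, \emph{Spanning Tree Basis Pursuit}, finds a suitable tree while it decodes. It is not told $G$, the root, $s$ or $s'$.

That method needs one node with order $s$ samples. Theorem \ref{thm:ms} removes this requirement when $G$ is known. A single linear program, \emph{Multiscale Basis Pursuit}, succeeds once every node has order $s'$ samples and the network has order $s$ samples in total. Neither the degrees nor the diameter enter the bound.

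We then determine what TVBP itself can achieve. Theorem \ref{thm:tv} lowers its sample size on any known tree to $s+n^2s'$. Theorem \ref{thm:sharp} gives its exact threshold for Gaussian designs, signal by signal. Theorem \ref{thm:tvlower} shows that neither $s+n^2s'$ nor the bound $s+n^2Ds'$ of \cite{RNR} can be improved, so a change of estimator is necessary. The recovery guarantees extend to noisy data (Theorems \ref{thm:noisytree} and \ref{thm:noisyconvex}). Table \ref{tab} gives a summary.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Method & Total samples & Uses $G$ & Large root & Convex\\
\hline
TVBP, star \cite[Thm.~1]{RNR} & $s+n^2Ds'$ & no & yes & yes\\
TVBP, tree \cite[Thm.~3]{RNR} & $s+\max\{n^2,n\Deg^2D^2\}s'$ & yes & yes & yes\\
Stepwise Basis Pursuit \cite{RNR} & $s+ns'$ & yes & yes & no\\
Weighted differences, path \cite{Ba} & $s+ns'$ & yes & yes & yes\\
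Shared vector (\cite{Asiaee}, Prop.~\ref{prop:pair}) & $s+nDs'$ & no & no & yes\\
\hline
Spanning Tree BP (Thm.~\ref{thm:main}) & $s+ns'$ & no & yes & no\\
Multiscale BP (Thm.~\ref{thm:ms}) & $s+ns'$ & yes & no & yes\\
TVBP, tree (Thm.~\ref{thm:tv}) & $s+n^2s'$ & yes & yes & yes\\
\hline
\end{tabular}
\caption{Sufficient sample sizes, up to logarithmic factors. \emph{Large root}: the guarantee asks for order $s$ samples at one node. \emph{Convex}: the method is a single convex program. $\Deg$ is the largest degree of a non-root node. Every method needs order $s+ns'$ samples (Proposition \ref{prop:count}).}
\label{tab}
\end{table}

\subsection{Related Literature}
The closest work is \cite{RNR}, whose model we adopt. It observes that decoding edge by edge along a \emph{known} tree needs $s+ns'$ samples. Earlier, Ba, Babadi, Purdon and Brown \cite{Ba} reached this order on a known path with one weighted $\ell_1$ program. Both need a large root. Donnat, Klopp and Tyagi \cite{DKT} analyse total variation on a known graph for linear dynamical systems.

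A second line of work models the signals as a shared vector plus sparse deviations \cite{Baron}. Asiaee, Oymak, Coombes and Banerjee \cite{Asiaee} show that the pooled sample can pay for the shared vector, given an incoherence condition and the norms of the true components. Li and Li \cite{LiLi} recently proved pooling guarantees for a penalty on all pairwise differences. In our model the deviations from any shared vector can have order $Ds'$ non-zero entries, so this viewpoint leads to $s+nDs'$.

Our methods draw on several known ideas. Spanning Tree Basis Pursuit grows a tree as in Prim's algorithm \cite{Prim}. Using decoded signals as side information is common, see for instance \cite{Luong}, and taking a sparse output as evidence of correct decoding goes back at least to \cite{MSW}. Multiscale Basis Pursuit reduces a graph to a chain, in the spirit of \cite{Padilla}, and applies unbalanced Haar wavelets \cite{GS}. Wavelets across separately measured frames were proposed for video in \cite{PW}. The restricted isometry bound for block diagonal matrices in \cite[Theorem 1]{EYRW} loses a factor $n$ for this basis. We avoid that loss by working with sums of Euclidean norms over the nodes, which also appear in \cite{Asiaee,MP}.

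Theorem \ref{thm:sharp} extends the threshold $2s\log d$ of Basis Pursuit \cite{DT}. Its positive half uses a dual certificate that is independent of the inactive columns, as in \cite{CR}. A signal-dependent threshold for the group Lasso was found in \cite{OWJ}.

\section{Noiseless Setting}
Section \ref{sec:setup} fixes the model. Sections \ref{sec:tree} and \ref{sec:ms} treat unknown and known graphs, and Section \ref{sec:tv} treats TVBP. Section \ref{sec:sketch} outlines the proofs, which are given in full in Appendix \ref{app:noiseless}.

\subsection{Setup}\label{sec:setup}
Let $G=(V,E)$ be a connected graph on $V=\{1,\dots,n\}$, $n\ge2$, with root $1$ and diameter $D$. Let $r_v$ be the distance from $v$ to the root. Node $v$ has a signal $\xs_v\in\R^d$ and observes $y_v=A_v\xs_v\in\R^{N_v}$. We write
\[
N=\sum_v N_v,\qquad N_{\min}=\min_vN_v\ge1,\qquad p_v=N_v/N .
\]

\begin{definition}[\cite{RNR}]
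For integers $1\le s,s'\le d$, a collection $x=\{x_v\}_{v\in V}$ is \emph{$(G,s,s')$-sparse} if $\|x_1\|_0\le s$ and $\|x_v-x_w\|_0\le s'$ for all $(v,w)\in E$.
\end{definition}

\textbf{Designs.} Throughout, $A_v=\tA_v/\sqrt{N_v}$. The rows $a_{vi}$ of all the $\tA_v$ are independent and satisfy
\[
\E\langle a_{vi},u\rangle^2=\|u\|_2^2,\qquad \E e^{\langle a_{vi},u\rangle}\le e^{K^2\|u\|_2^2/2}\qquad\text{for all }u\in\R^d .
\]
This covers independent, centred, unit-variance sub-Gaussian entries, which is the setting of \cite[Theorem 1]{RNR}. The designs are \emph{Gaussian} if these entries are standard normal. Constants $C,C_0,\dots$, and those hidden in $\lesssim$ and $\gtrsim$, depend only on $K$. In a hypothesis, $\gtrsim$ refers to a sufficiently large constant. We fix $\epsilon\in(0,1)$ and set
\[
L=\log(3nd/\epsilon),\qquad H(k)=k\log(ed/k)\quad(1\le k\le d),\qquad H(0)=0 .
\]

\textbf{Baseline.} Suppose that the root has $N_{\rm Root}$ samples and each other node has $N_{\text{Non-root}}$. The conditions of \cite[Theorem 1]{RNR} are
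\begin{equation}\label{eq:old}
N_{\rm Root}\gtrsim\max\{s,n^2Ds'\}\log(d/\epsilon),\qquad
N_{\text{Non-root}}\gtrsim nDs'\log(nd/\epsilon).
\end{equation}

\subsection{Spanning Tree Basis Pursuit}\label{sec:tree}
Add an artificial node $0$ with $\xs_0=\xh_0=0$, and start from the set $R=\{0\}$ of decoded nodes. Repeat the following steps until $R$ contains $V$.
\begin{enumerate}
\item For each $v\in V\setminus R$ and $w\in R$, let $\widehat\Delta_{vw}$ minimise $\|\Delta\|_1$ subject to $A_v\Delta=y_v-A_v\xh_w$.
\item Select a pair $(v,w)$ with the smallest score $H(\|\widehat\Delta_{vw}\|_0)/N_v$.
\item Set $\xh_v=\xh_w+\widehat\Delta_{vw}$ and add $v$ to $R$.
\end{enumerate}
This takes $n(n+1)/2$ Basis Pursuit problems in $\R^d$. Each uses the data of one node, so only scores and decoded signals have to be communicated.

\begin{theorem}\label{thm:main}
Let $\xs$ be $(G,s,s')$-sparse for some connected graph $G$. If
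\[
N_1\gtrsim s\log(ed/s)+\log(n/\epsilon)
\quad\text{and}\quad
N_v\gtrsim s'\log(ed/s')+\log(n/\epsilon)\ \text{ for }v\ne1,
\]
then Spanning Tree Basis Pursuit returns $\xs$ with probability at least $1-\epsilon$. More generally, the conclusion holds for any $\xs$ for which some tree on $V\cup\{0\}$, rooted at $0$ and with parent map $\pi$, satisfies
\begin{equation}\label{eq:general}
N_v\gtrsim H\big(\|\xs_v-\xs_{\pi(v)}\|_0\big)+\log(n/\epsilon)\qquad\text{for all }v\in V.
\end{equation}
\end{theorem}

Compared with \eqref{eq:old}, each non-root node saves a factor $nD$, and the term $n^2Ds'$ at the root disappears. The total is optimal up to a logarithmic factor for every $G$ (Proposition \ref{prop:count}).

Like the statement of \cite[Theorem 1]{RNR}, Theorem \ref{thm:main} concerns an arbitrary signal that is fixed before the designs are drawn. The proof in \cite{RNR} gives more, namely one event on which all signals are recovered. Appendix \ref{app:extra} shows that such a uniform guarantee costs $s+nDs'$ samples when $G$ is unknown, and that a linear program attains this order.

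\subsection{Multiscale Basis Pursuit}\label{sec:ms}
Now suppose that $G$ is known. List the nodes so that consecutive ones are at distance at most $3$ in $G$. Such a list always exists \cite{Sekanina}, and Appendix \ref{app:ms} recalls the construction. Bisect the list recursively, splitting each interval $I$ with $|I|\ge2$ into halves $I^-$ and $I^+$ whose sizes differ by at most one. Let $\mathcal I$ be the set of the $n-1$ intervals that are split. Define
\[
N_I=\sum_{v\in I}N_v,\qquad \bar x_I=\frac1{N_I}\sum_{v\in I}N_vx_v,\qquad \omega_I=\sqrt{N_{I^-}N_{I^+}/N_I}.
\]
\emph{Multiscale Basis Pursuit} minimises
\[
f_{\rm MS}(x)=\frac1N\Big(\sqrt N\,\|\bar x_V\|_1+\sum_{I\in\mathcal I}\omega_I\|\bar x_{I^-}-\bar x_{I^+}\|_1\Big)
\quad\text{subject to}\quad A_vx_v=y_v\ \text{ for }v\in V .
\]

\begin{theorem}\label{thm:ms}
If $N\gtrsim sL$ and $N_{\min}\gtrsim s'L\log n$, then with probability at least $1-\epsilon$, every $(G,s,s')$-sparse $\xs$ is the unique solution of Multiscale Basis Pursuit for its own measurements.
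\end{theorem}

For example, order $(s/n+s'\log n)L$ samples at each node suffice, which can be far fewer than $s$. This relies on the designs being different. If all non-root nodes shared one matrix, a constant collection would be seen through only $N_{\rm Root}+N_{\text{Non-root}}$ distinct equations, and some node would need $s/2$ samples.

\subsection{The Threshold of Total Variation Basis Pursuit}\label{sec:tv}
For a connected graph $\tG=(V,\widetilde E)$, TVBP minimises
\[
f_{\rm TV}(x)=\|x_1\|_1+\sum_{(v,w)\in\widetilde E}\|x_v-x_w\|_1
\quad\text{subject to}\quad A_vx_v=y_v\ \text{ for }v\in V .
\]
We consider $(\tG,s,k)$-sparse signals. Thus $k=s'$ when $\tG=G$, and $k=\min\{Ds',d\}$ when $\tG$ is the star centred at the root, as in \cite[Theorem 1]{RNR}. With degrees taken in $\tG$, put
\[
\gamma_v=\sqrt s\,\mathbf 1\{v=1\}+\Deg(v)\sqrt k,\qquad \Gamma=\sum_{v}\frac{\gamma_v^2}{N_v}.
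\]

\begin{theorem}\label{thm:tv}
If $1/\Gamma\gtrsim L$, then with probability at least $1-\epsilon$, every $(\tG,s,k)$-sparse $\xs$ is the unique solution of TVBP for its own measurements.
\end{theorem}

Taking $N_v$ proportional to $\gamma_v$ gives a total of order $(\sum_v\gamma_v)^2L$. On any tree this is of order $(s+n^2k)L$. On a known path, for instance, the bound $s+n^3s'$ of \cite[Theorem 3]{RNR} becomes $s+n^2s'$.

For an individual signal, the quantity that matters is the \emph{energy}
\begin{equation}\label{eq:energy}
\En=\min_{g\in\partial f_{\rm TV}(\xs)}\ \sum_v\frac{\|g_v\|_2^2}{N_v},
\end{equation}
where $\partial$ denotes the subdifferential. Let $U=\bigcup_v\Supp(\xs_v)$.

\begin{theorem}\label{thm:sharp}
Consider a sequence of problems with Gaussian designs and $d\to\infty$, in which $n$, $\tG$, $s$, $k$, the sample sizes and the $(\tG,s,k)$-sparse signal $\xs\neq0$ may all vary. Suppose that $\log(N|U|)=o(\log d)$ and $\Gamma\log(n|U|)\to0$.
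\begin{enumerate}
\item[(a)] If $\limsup 2\En\log d<1$, then with probability tending to one, $\xs$ is the unique solution of TVBP.
\item[(b)] If $\liminf 2\En\log d>1$, then with probability tending to one, $\xs$ is not a solution of TVBP.
\end{enumerate}
\end{theorem}

The first assumption says that the problem is very high-dimensional. The second says that Theorem \ref{thm:tv} would apply with room to spare if $U$ were known. As an example, let $\tG$ be any tree and $\xs_v=(-1)^{r_v}u$, where $G=\tG$ and $\|u\|_0=s=k=s'$. Every subgradient has $|g_{vj}|=\gamma_v/\sqrt{s'}$ for $j\in U$, so $\En=\Gamma$. If $\log(ns')=o(\log d)$, the transition under the best allocation $N_v\propto\gamma_v$ is therefore at $N\sim2(2n-1)^2s'\log d$.

The argument for part (b) also gives finite-sample lower bounds. The \emph{broom} of diameter $D$ is a path of $D$ nodes that starts at the root, with the other $n-D$ nodes attached to its far end.

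\begin{theorem}\label{thm:tvlower}
Let the designs be Gaussian and $d\gtrsim(N+s+ns')^2$. Suppose that TVBP recovers each fixed $(G,s,s')$-sparse signal with probability at least $1/2$.
\begin{enumerate}
\item[(a)] If $\tG=G$ is any tree, then $N\gtrsim(s+n^2s')\log d$.
\item[(b)] Let $n\ge4$ and $2\le D\le n-1$. If $\tG$ is the star and $G$ is the broom of diameter $D$, then $N\gtrsim(s+n^2Ds')\log d$ and $N_{\rm Root}\gtrsim n^2Ds'\log d$. If the non-root sample sizes are equal, then also $N_{\text{\rm Non-root}}\gtrsim nDs'\log d$.
\end{enumerate}
\end{theorem}

Some lower bound on $d$ is needed here, since $N_v=d$ always suffices. Part (b) shows that the factors $n^2D$ and $nD$ in \eqref{eq:old} are exact for TVBP. Part (a) answers the question in the conclusion of \cite{RNR}. With identical non-root matrices and a root of bounded degree, TVBP needs only $s+ns'$ samples \cite[Theorem 4]{RNR}. With independent matrices it needs $s+n^2s'$, so the gap belongs to the penalty and not to the analysis.

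\subsection{Proof Sketch}\label{sec:sketch}
\textbf{Wrong parents are harmless.} In Theorem \ref{thm:main}, some true edge always leaves the decoded set, so the selected $\widehat\Delta_{vw}$ is sparse. The vector $\xs_v-\xs_w-\widehat\Delta_{vw}$ lies in the kernel of $A_v$. It need not be sparse, but it is a sparse vector plus one of only $n$ fixed vectors. Excluding all such vectors from the kernel costs order $\log n$ additional samples.

\textbf{Pooling the nodes.} For the convex programs we bound $\sum_v\tau_v\|A_vh_v\|_2$ from below as a single empirical process, with suitable weights $\tau_v$. The fluctuations of different nodes then add in squares, and no single matrix has to handle $s$-sparse vectors.

\textbf{Why TVBP fails.} Adding the same vector $c$ at every node raises $f_{\rm TV}$ by at most $\|c\|_1$. With independent designs in high dimension, such a shift can cancel any residual $b\in\R^N$ at a cost of about $\|b\|_2/\sqrt{2\log d}$. The best perturbation on $U$ lowers the objective at rate $\En$ and leaves a residual of norm about $\sqrt{\En}$. The gain and the cost balance at $2\En\log d=1$.

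\section{Noisy Setting}
Now let $y_v=A_v\xs_v+\xi_v$. Section \ref{sec:noisytree} treats unknown graphs and Section \ref{sec:noisyconvex} treats the convex programs. The proofs are in Appendix \ref{app:noisy}.

\subsection{Spanning Tree Pursuit with Noise}\label{sec:noisytree}
With noise we compare residuals in place of support sizes. Let ${\rm OMP}_k(A,y)$ be the output of $12k$ steps of Orthogonal Matching Pursuit. Given the root, $s$ and an integer $k$, start from $\xh_1={\rm OMP}_s(A_1,y_1)$ and $R=\{1\}$. For $v\notin R$ and $w\in R$, form the candidate $\xh_w+{\rm OMP}_k(A_v,y_v-A_v\xh_w)$. Accept as $\xh_v$ the candidate $z$ with the smallest residual $\|y_v-A_vz\|_2$, breaking ties by a fixed order on the pairs. Add $v$ to $R$ and repeat.

\begin{theorem}\label{thm:noisytree}
Let $\xs$ be $(G,s,s')$-sparse, and let the noise be independent of the designs with $\max_v\|\xi_v\|_2\le\eta$. Let $k\ge ms'$ for an integer $m\ge1$, and let $13\max\{s,k\}\le d$. If $N_1\gtrsim H(s)+\log(n/\epsilon)$ and $N_v\gtrsim H(k)+\log(n/\epsilon)$ for $v\ne1$, then with probability at least $1-\epsilon$,
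\[
\|\xh_v-\xs_v\|_2\le C^{1+\lceil r_v/m\rceil}\,\eta\qquad\text{for all }v\in V .
\]
\end{theorem}

The choice $m=1$ keeps the sample sizes of Theorem \ref{thm:main}, but the error bound then grows exponentially with the depth. The choice $m=D$ gives error $O(\eta)$ from $s+nDs'$ samples.

\subsection{Convex Programs with Noise}\label{sec:noisyconvex}
When $G$ is known, no such trade-off is needed.

\begin{theorem}\label{thm:noisyconvex}
Each statement below holds with probability at least $1-\epsilon$, simultaneously for all signals covered by the theorem it refers to, all noise vectors, and all $\eta$ for which $\xs$ is feasible.
\begin{enumerate}
\item[(a)] Under the conditions of Theorem \ref{thm:ms}, every minimiser $\xh$ of $f_{\rm MS}$ subject to $\sum_vp_v\|A_vx_v-y_v\|_2\le\eta$ satisfies $\sum_vp_v\|\xh_v-\xs_v\|_2\lesssim\eta$.
\item[(b)] Under the condition of Theorem \ref{thm:tv}, every minimiser $\xh$ of $f_{\rm TV}$ subject to $\sum_v\|A_vx_v-y_v\|_2^2\le\eta^2$ satisfies $f_{\rm TV}(\xh-\xs)\lesssim(\sum_v\gamma_v^2)^{1/2}\eta$.
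\end{enumerate}
\end{theorem}

On a known tree with largest degree $\Deg(G)$, part (b) gives error $(\sqrt s+\sqrt{\Deg(G)ns'})\eta$ from $s+n^2s'$ samples. For the same program, \cite[Theorem 2]{RNR} gives $(\sqrt s+\Deg(G)\sqrt{ns'})\eta$ from $s+n^3s'$ samples.

\section{Conclusion}
For exact recovery of a fixed signal with a large root, not knowing the graph costs at most a logarithmic factor: order $s+ns'$ samples suffice. With a known graph the same order is reached stably, by a convex program and without a large root. TVBP with independent designs cannot reach it.

Two questions remain for unknown graphs at $s+ns'$ samples. We do not know whether a polynomial-time method can dispense with the large root, nor whether it can avoid the exponential factor in Theorem \ref{thm:noisytree}.

\begin{thebibliography}{99}\small
\bibitem{Asiaee} A. Asiaee, S. Oymak, K. R. Coombes and A. Banerjee. High dimensional data enrichment: interpretable, fast, and data-efficient. arXiv:1806.04047, 2018.
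\bibitem{Ba} D. Ba, B. Babadi, P. Purdon and E. Brown. Exact and stable recovery of sequences of signals with sparse increments via differential $\ell_1$-minimization. \emph{NIPS}, 2012.
\bibitem{Baron} D. Baron, M. F. Duarte, M. B. Wakin, S. Sarvotham and R. G. Baraniuk. Distributed compressive sensing. arXiv:0901.3403, 2009.
\bibitem{CR} E. Cand\`es and B. Recht. Simple bounds for recovering low-complexity models. \emph{Math. Program.} 141, 2013.
\bibitem{DKT} C. Donnat, O. Klopp and H. Tyagi. Joint learning of a network of linear dynamical systems via total variation penalization. arXiv:2511.18737, 2025.
\bibitem{DT} D. L. Donoho and J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{EYRW} A. Eftekhari, H. L. Yap, C. J. Rozell and M. B. Wakin. The restricted isometry property for random block diagonal matrices. arXiv:1210.3395, 2012.
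\bibitem{FR} S. Foucart and H. Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{GS} M. Girardi and W. Sweldens. A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces. \emph{J. Fourier Anal. Appl.} 3, 1997.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LiLi} X. Li and Z. Li. Multitask regression with pairwise fusion. arXiv:2609.27280, 2026.
\bibitem{Luong} H. V. Luong, N. Deligiannis, S. Forchhammer and A. Kaup. Distributed coding of multiview sparse sources with joint recovery. arXiv:1607.04965, 2016.
\bibitem{MSW} D. M. Malioutov, S. R. Sanghavi and A. S. Willsky. Sequential compressed sensing. \emph{IEEE J. Sel. Topics Signal Process.} 4, 2010.
\bibitem{MP} J. Maly and L. Palzer. Analysis of hard-thresholding for distributed compressed sensing with one-bit measurements. arXiv:1805.03486, 2018.
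\bibitem{OWJ} G. Obozinski, M. J. Wainwright and M. I. Jordan. Support union recovery in high-dimensional multivariate regression. \emph{Ann. Statist.} 39, 2011.
\bibitem{Padilla} O. H. Madrid Padilla, J. Sharpnack, J. G. Scott and R. J. Tibshirani. The DFS fused lasso: linear-time denoising over general graphs. \emph{J. Mach. Learn. Res.} 18, 2018.
\bibitem{PW} J. Y. Park and M. B. Wakin. A multiscale framework for compressive sensing of video. \emph{Picture Coding Symposium}, 2009.
\bibitem{Prim} R. C. Prim. Shortest connection networks and some generalizations. \emph{Bell Syst. Tech. J.} 36, 1957.
\bibitem{RNR} D. Richards, S. N. Negahban and P. Rebeschini. Distributed machine learning with sparse heterogeneous data. \emph{NeurIPS}, 2021. arXiv:1912.01417.
\bibitem{Sekanina} M. Sekanina. On an ordering of the set of vertices of a connected graph. \emph{Publ. Fac. Sci. Univ. Brno} 412, 1960.
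\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Wendel} J. G. Wendel. A problem in geometric probability. \emph{Math. Scand.} 11, 1962.
\bibitem{Zhang} T. Zhang. Sparse recovery with orthogonal matching pursuit under RIP. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\end{thebibliography}

\appendix

\section{Additional Material - Noiseless Setting}\label{app:extra}
This section gives two lower bounds that hold for every method, and a linear program that matches the second. The proofs are in Appendix \ref{app:props}.

\begin{proposition}\label{prop:count}
Fix a connected graph $G$. If a measurable decoder recovers each fixed $(G,s,s')$-sparse signal with positive probability, then $N\ge s$ and $N_v\ge s'$ for all $v\ne1$. In particular, $N\ge(s+(n-1)s')/2$.
\end{proposition}

\begin{proposition}\label{prop:uniform}
Let $2\le D\le n-1$ and $Ds'\le d$. Let the matrices be arbitrary, with $N_v<Ds'$ for some $v\ne1$. Then there are two different collections with the same measurements, each of which is $(G,s,s')$-sparse for some tree $G$ of diameter at most $D$.
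\end{proposition}

Uniform recovery over unknown graphs therefore needs order $s+nDs'$ samples. This order is attained by the penalty
\[
f_{\rm P}(x)=\frac1{\sqrt N}\sum_vp_v\|x_v\|_1+\frac1{\sqrt{N_{\min}}}\sum_{v,w}p_vp_w\|x_v-x_w\|_1 .
\]
All-pairs penalties are not new, see \cite{LiLi}, and sample size conditions of the following shape appear in \cite{Asiaee}. We record the result because it is the counterpart of Proposition \ref{prop:uniform} and follows quickly from our lemmas.

\begin{proposition}\label{prop:pair}
If $N\gtrsim sL$ and $N_{\min}\gtrsim Ds'L$, then the following holds with probability at least $1-\epsilon$. Every $\xs$ that is $(G,s,s')$-sparse for some connected $G$ of diameter at most $D$ is the unique minimiser of $f_{\rm P}$ subject to $A_vx_v=A_v\xs_v$ for $v\in V$.
\end{proposition}

\section{Proofs for Noiseless Case}\label{app:noiseless}
Appendix \ref{app:lemmas} collects the technical lemmas, and the later subsections prove the results in the order in which they were stated. For collections of vectors we write $\langle\zeta,h\rangle=\sum_v\langle\zeta_v,h_v\rangle$.

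\subsection{Technical Lemmas}\label{app:lemmas}
For $u\in\R^d$ and an integer $0\le k\le d$, call a matrix $A$ \emph{$(k,u)$-isometric} if
\begin{equation}\label{eq:iso}
\tfrac67\|z\|_2^2\le\|Az\|_2^2\le\tfrac87\|z\|_2^2
\end{equation}
for all $z=tu+\Delta$ with $t\in\R$ and $\|\Delta\|_0\le13k$. Such a matrix has restricted isometry constant $\delta_{13k}\le1/7$.

\begin{lemma}\label{lem:iso}
Fix $u$ and $k$. If $N_v\ge C_0(H(k)+\log(2/\epsilon))$, then $A_v$ is $(k,u)$-isometric with probability at least $1-\epsilon$.
\end{lemma}
\begin{proof}
By \cite[Theorem 4.6.1]{Ver}, \eqref{eq:iso} holds on a fixed subspace of dimension $q$ with probability at least $1-2e^{-t}$ once $N_v\gtrsim q+t$. The vectors $z$ lie in $\binom{d}{\min\{13k,d\}}\le e^{13H(k)}$ subspaces of dimension at most $13k+1\le13H(k)+1$. Take $t=13H(k)+\log(2/\epsilon)$ and a union bound.
\end{proof}

Let $f$ be a norm on $(\R^d)^V$. A set $\Phi\subset\R^V$ \emph{represents} $f$ if every $h$ can be written as $h_v=\sum_{\phi\in\Phi}\phi_vc_\phi$, with $c_\phi\in\R^d$ and $\sum_\phi\|c_\phi\|_1\le f(h)$. H\"older's inequality then gives
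\begin{equation}\label{eq:dual}
|\langle\zeta,h\rangle|\le f(h)\max_{\phi\in\Phi}\Big\|\sum_v\phi_v\zeta_v\Big\|_\infty .
\end{equation}
For weights $\tau_v>0$, write $\|h\|_\tau=\sum_v\tau_v\|h_v\|_2$.

\begin{lemma}\label{lem:pool}
Suppose that $\Phi$ represents $f$, that $|\Phi|\le n+1$, and that $\sum_v\tau_v^2\phi_v^2/N_v\le\rho^2$ for all $\phi\in\Phi$. Then with probability at least $1-\epsilon$,
\[
\frac{\|h\|_\tau}{4K^2}\le\sum_v\tau_v\|A_vh_v\|_2+6K\rho\sqrt L\,f(h)\qquad\text{for all }h .
\]
\end{lemma}
\begin{proof}
Let $X(h)=\sum_{v,i}(\tau_v/N_v)|\langle a_{vi},h_v\rangle|$. By Cauchy--Schwarz, $X(h)\le\sum_v\tau_v\|A_vh_v\|_2$. For a unit vector $u$, the variable $Y=\langle a_{vi},u\rangle$ satisfies $\Prob(|Y|>t)\le2e^{-t^2/(2K^2)}$, so $\E Y^4\le16K^4$. H\"older's inequality $1=\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$ gives $\E|Y|\ge1/(4K^2)$. Hence $\E X(h)\ge\|h\|_\tau/(4K^2)$.

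By homogeneity it remains to bound $Z=\sup_{f(h)\le1}|X(h)-\E X(h)|$. Let $\sigma_{vi}$ be independent random signs and $\zeta_v=(\tau_v/N_v)\sum_i\sigma_{vi}a_{vi}$. We apply symmetrisation, and then the contraction principle for the map $|\cdot|$ \cite[Lemma 6.3 and Theorem 4.12]{LT}. Each costs a factor $2$ inside a convex increasing function, so for $\lambda>0$,
\[
\E e^{\lambda Z}\le\E\exp\Big(4\lambda\sup_{f(h)\le1}|\langle\zeta,h\rangle|\Big)
\le\sum_{\phi\in\Phi}\sum_{j=1}^d\sum_{\pm}\E\exp\Big(\pm4\lambda\sum_v\phi_v\zeta_{vj}\Big)
\le3nd\,e^{8\lambda^2K^2\rho^2}.
\]
The second step uses \eqref{eq:dual}. The third uses independence of the rows and $2(n+1)\le3n$. Chernoff's bound gives $\Prob(Z>z)\le3nd\,e^{-z^2/(32K^2\rho^2)}$, which is at most $\epsilon$ for $z=6K\rho\sqrt L$.
\end{proof}

Each of our penalties is a norm of the form $f(h)=\sum_l\|B_lh\|_1$, where $B_lh\in\R^d$ is a linear combination of the $h_v$. Put $f_x(h)=\sum_l\|(B_lh)_{\Supp(B_lx)}\|_1$. The directional derivative $f'(x;h)=\max_{g\in\partial f(x)}\langle g,h\rangle$ satisfies
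\begin{equation}\label{eq:deriv}
f(h)-2f_x(h)\le f'(x;h)\le f(x+h)-f(x).
\end{equation}
The first inequality holds entry by entry, and the second is convexity.

\begin{lemma}\label{lem:cone}
In the setting of Lemma \ref{lem:pool}, let $f$ have the form above, and let $\kappa>0$ satisfy $96K^3\kappa\rho\sqrt L\le1$. On the event of that lemma, the following holds for every $x$ with $f_x(\cdot)\le\kappa\|\cdot\|_\tau$:
\begin{equation}\label{eq:cone}
f'(x;h)\le0\quad\Longrightarrow\quad\frac{f(h)}{2\kappa}\le\|h\|_\tau\le8K^2\sum_v\tau_v\|A_vh_v\|_2 .
\end{equation}
In particular, $x$ is the unique minimiser of $f$ among collections with the same measurements.
\end{lemma}
\begin{proof}
By \eqref{eq:deriv}, $f(h)\le2f_x(h)\le2\kappa\|h\|_\tau$. The last term in Lemma \ref{lem:pool} is then at most $\|h\|_\tau/(8K^2)$, which proves \eqref{eq:cone}. If $f(x+h)\le f(x)$ and $A_vh_v=0$ for all $v$, then \eqref{eq:deriv} and \eqref{eq:cone} give $h=0$.
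\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The first statement follows from the second, by joining node $0$ to the root of a spanning tree of $G$ and using that $H$ is increasing. So assume \eqref{eq:general} with the constant $4C_0$. Let $k_v$ be the largest integer in $[0,d]$ with $H(k_v)/N_v\le1/(4C_0)$. Then $\|\xs_v-\xs_{\pi(v)}\|_0\le k_v$. Since $\log(2n^2/\epsilon)\le3\log(n/\epsilon)$, we also have
\[
C_0\big(H(k_v)+\log(2n^2/\epsilon)\big)\le N_v/4+3N_v/4=N_v .
\]
Apply Lemma \ref{lem:iso} with failure probability $\epsilon/n^2$ to each of the $n^2$ pairs $v\in V$, $w\in(V\cup\{0\})\setminus\{v\}$. With probability at least $1-\epsilon$, the matrix $A_v$ is $(k_v,\xs_v-\xs_w)$-isometric for all these pairs. On this event we show by induction that $\xh_w=\xs_w$ for all $w\in R$. This is true for $R=\{0\}$.

Suppose that some node is not yet decoded. Following parents from it towards $0$, we find $v'\notin R$ with $\pi(v')\in R$. By the induction hypothesis,
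\[
y_{v'}-A_{v'}\xh_{\pi(v')}=A_{v'}(\xs_{v'}-\xs_{\pi(v')}).
\]
When $\delta_{2k}<1/3$, every $k$-sparse vector is the unique Basis Pursuit solution for its measurements \cite[Theorem 6.9]{FR}. Hence $\widehat\Delta_{v'\pi(v')}=\xs_{v'}-\xs_{\pi(v')}$, and this pair has score at most $1/(4C_0)$.

The selected pair $(v,w)$ therefore also has score at most $1/(4C_0)$, which means $\|\widehat\Delta_{vw}\|_0\le k_v$. By feasibility and the induction hypothesis, $z=\xs_v-\xs_w-\widehat\Delta_{vw}$ satisfies $A_vz=0$. Now \eqref{eq:iso} gives $z=0$, that is, $\xh_v=\xs_v$. \qed

\subsection{Proof of Theorem \ref{thm:ms}}\label{app:ms}
\textbf{The list.} Take a rooted spanning tree of $G$. Define its list recursively as the root followed by the reversed lists of the subtrees of its children. By induction, a list starts at the root and, unless it has length one, ends at a child of the root. Each reversed sublist thus starts at depth at most $2$ and ends at depth $1$, so consecutive nodes are at distance at most $3$.

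\textbf{Representation.} The $n$ vectors
\[
\psi^0=\mathbf 1_V/\sqrt N,\qquad\psi^I=\omega_I\big(\mathbf 1_{I^-}/N_{I^-}-\mathbf 1_{I^+}/N_{I^+}\big)\quad(I\in\mathcal I)
\]
form an orthonormal basis of $\R^V$ for the inner product $\sum_vN_v\psi_v\psi'_v$. Therefore $h_v=\sum_\psi N\psi_vc_\psi$ with $c_\psi=\sum_wp_w\psi_wh_w$, and $\sum_\psi\|c_\psi\|_1=f_{\rm MS}(h)$. So $\Phi=\{N\psi\}$ represents $f_{\rm MS}$. With $\tau_v=p_v$ we have $\sum_v\tau_v^2(N\psi_v)^2/N_v=\sum_vN_v\psi_v^2=1$, and we may take $\rho=1$.

\textbf{Supports.} Let $x$ be $(G,s,s')$-sparse, $S_0=\Supp(\bar x_V)$ and $S_I=\Supp(\bar x_{I^-}-\bar x_{I^+})$. Summing over a spanning tree gives $|S_0|\le s+ns'$. A coordinate in $S_I$ must change between two consecutive nodes of $I$, so $|S_I|\le3s'|I|$. For $v\in I^\pm$, the bounds $\omega_I^2\le N_{I^\pm}$ and $|I^\pm|\ge|I|/3$ give $|\psi^I_v|\le\sqrt{3/(|I|N_{\min})}$. By the triangle inequality, for $f=f_{\rm MS}$,
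\begin{equation}\label{eq:fx}
f_x(h)\le\sum_vp_v\sum_{j=1}^d|h_{vj}|\Big(\frac{\mathbf 1\{j\in S_0\}}{\sqrt N}+\sqrt{\frac3{N_{\min}}}\,\theta_{vj}\Big),
\qquad\theta_{vj}=\sum_{I\in\mathcal I:\,v\in I,\ j\in S_I}|I|^{-1/2}.
\end{equation}

\textbf{Summing over scales.} At most $\lceil\log_2n\rceil$ intervals of $\mathcal I$ contain $v$. They are nested, and each has at most $2/3$ of the size of the previous one. Hence $\theta_{vj}$ is at most $(1-\sqrt{2/3})^{-1}\le6$ times its largest term, and
\[
\sum_j\theta_{vj}^2\le36\sum_{I\in\mathcal I:\,v\in I}\frac{|S_I|}{|I|}\le108\,s'\lceil\log_2n\rceil .
\]
Apply Cauchy--Schwarz over $j$ in \eqref{eq:fx} and use $N\ge nN_{\min}$. This gives $f_x(h)\le\kappa\|h\|_\tau$ with
\[
\kappa=\sqrt{s/N}+19\sqrt{s'\lceil\log_2n\rceil/N_{\min}} .
\]
The hypotheses ensure $96K^3\kappa\sqrt L\le1$, and Lemma \ref{lem:cone} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:tv}}\label{app:tv}
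Fix a spanning tree of $\tG$ rooted at $1$, and let $T_w$ consist of $w$ and its descendants. Each $h_v$ is $h_1$ plus the differences along the path from the root to $v$, so $\Phi=\{\mathbf 1_{T_w}:w\in V\}$ represents $f=f_{\rm TV}$. With $\tau_v=\gamma_v$ we may take $\rho^2=\Gamma$. For a $(\tG,s,k)$-sparse $x$,
\[
f_x(h)\le\sqrt s\|h_1\|_2+\sqrt k\sum_{(v,w)\in\widetilde E}(\|h_v\|_2+\|h_w\|_2)=\|h\|_\tau .
\]
Lemma \ref{lem:cone} applies with $\kappa=1$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Write $f=f_{\rm TV}$ and $\bA h=(\tA_vh_v)_{v\in V}\in\R^N$. Let $h_U$ denote $h$ with all coordinates outside $U$ set to zero, at every node. Let $g$ attain the minimum in \eqref{eq:energy}. Since $f$ is a sum over coordinates and $\xs$ vanishes outside $U$, we have $g=g_U$. Also $\En>0$, because $\langle g,\xs\rangle=f(\xs)>0$. Define
\[
h^0_v=-g_v/N_v,\qquad b=-\bA h^0 .
\]
Optimality of $g$ gives $\sum_v\langle g',g\rangle_v/N_v\ge\En$ for all $g'\in\partial f(\xs)$, where $\langle g',g\rangle_v=\langle g'_v,g_v\rangle$, with equality at $g'=g$. Moreover, $\|b\|_2^2$ is a sum of independent variables $\|g_v\|_2^2N_v^{-2}\chi^2_{N_v}$. Hence
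\begin{equation}\label{eq:b}
f'(\xs;h^0)=-\En,\qquad\E\|b\|_2^2=\En,\qquad\operatorname{Var}\|b\|_2^2\le2\En^2/N_{\min}.
\end{equation}
The next lemma is non-asymptotic. Let $Q(t)$ be the probability that a standard normal variable exceeds $t$.

\begin{lemma}\label{lem:fail}
Let the designs be Gaussian, $\xs\ne0$, and let $t>0$ satisfy $(d-|U|)Q(t)\ge16N$. Then
\[
\Prob(\xs\text{ solves TVBP})\le\Prob(\|b\|_2\ge t\En)+2e^{-2N}.
\]
\end{lemma}
\begin{proof}
Stack the $\tA_v$ into an $N\times d$ matrix with columns $\alpha_j$. Condition on the columns in $U$. They determine $b$, which is almost surely non-zero. Let $u=b/\|b\|_2$. The number of $j\notin U$ with $\langle\alpha_j,u\rangle\ge t$ is binomial with mean at least $16N$. By Chernoff's bound it is at least $8N$, except with probability $e^{-2N}$. Keep the first $8N$ such columns.

The selection depends only on the components along $u$. The projections of the selected columns onto $u^\perp$ are therefore independent standard Gaussian vectors in dimension $N-1$. By Wendel's theorem \cite{Wendel}, the convex hull of $m$ independent standard Gaussian vectors in $\R^q$ misses the origin with probability $2^{-(m-1)}\sum_{i<q}\binom{m-1}{i}$. For $m=8N$ and $q=N-1$, Hoeffding's inequality bounds this by $e^{-2N}$.

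Outside these two events, a convex combination of the selected columns equals $t'u$ for some $t'\ge t$. Rescaling gives $c\in\R^d$ with $\sum_jc_j\alpha_j=b$ and $\|c\|_1\le\|b\|_2/t$. Put $h_v=h^0_v+c$, so that $\bA h=0$. The constant collection $c$ has $f$-norm $\|c\|_1$. Since $f'(\xs;\cdot)$ is sublinear and bounded by $f$, \eqref{eq:b} gives
\[
f'(\xs;h)\le-\En+\|b\|_2/t .
\]
If $\|b\|_2<t\En$, a small step from $\xs$ along $h$ stays feasible and strictly lowers $f$.
\end{proof}

Under the assumptions of the theorem, $\Gamma\to0$. Also $1/N_{\min}\le\Gamma$, because $\gamma_v\ge1$. By \eqref{eq:b} and Chebyshev's inequality, $\|b\|_2^2/\En\to1$ in probability.

\textbf{Part (b).} Choose $\delta\in(0,1)$ so that $t^2=2(1-\delta)\log d$ satisfies $\liminf t^2\En>1$. Then $(d-|U|)Q(t)=d^{\delta-o(1)}$, which eventually exceeds $16N$. Moreover $\Prob(\|b\|_2^2/\En\ge t^2\En)\to0$ and $N\to\infty$. Lemma \ref{lem:fail} gives the claim.

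\textbf{Part (a), descent directions on $U$.} Choose $\delta>0$ so that $r=(1+\delta)\sqrt\En$ satisfies $\limsup2r^2\log d<1$. Let $\ell=\log(3n|U|/\Gamma)$, and note that $\Gamma\ell\to0$. Apply the argument of Appendix \ref{app:tv} to the columns in $U$ alone, with failure probability $\Gamma$. By \eqref{eq:cone} and Cauchy--Schwarz, with probability tending to one,
\begin{equation}\label{eq:onU}
f(h)\le16K^2\sqrt\Gamma\,\|\bA h\|_2\qquad\text{whenever }h=h_U\text{ and }f'(\xs;h)\le0 .
\end{equation}

Let $\zeta=(\bA^\top b-g)_U$. For $w\in V$ and $j\in U$,
\[
\sum_{v\in T_w}\zeta_{vj}=\sum_{v\in T_w}\sum_{i=1}^{N_v}\frac{(a_{vi})_j\langle a_{vi},g_v\rangle-g_{vj}}{N_v}.
\]
The summands are independent and centred, with sub-exponential norms $O(\|g_v\|_2/N_v)$. The squares of these norms sum to $O(\En)$, and the largest norm is $O(\sqrt{\En\Gamma})$. Once $\Gamma\ell\le1$, Bernstein's inequality \cite[Theorem 2.8.1]{Ver} bounds all $n|U|$ sums in absolute value by $C\sqrt{\En\ell}$, except with probability $2n|U|e^{-\ell}\le\Gamma$. Combine this with \eqref{eq:dual} and \eqref{eq:onU}. With probability tending to one, every $h=h_U$ with $f'(\xs;h)\le0$ satisfies
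\[
-f'(\xs;h)\le-\langle g,h\rangle=-\langle b,\bA h\rangle+\langle\zeta,h\rangle
\le\big(\|b\|_2+C'\sqrt{\En\,\Gamma\ell}\big)\|\bA h\|_2\le r\|\bA h\|_2 .
\]

\textbf{Part (a), the certificate.} It follows that $f'(\xs;h)+r\|\bA h\|_2\ge0$ for all $h=h_U$. The left side is the support function of the compact convex set
\[
\big\{(g'-\bA^\top\lambda)_U:\ g'\in\partial f(\xs),\ \|\lambda\|_2\le r\big\},
\]
so this set contains $0$. Among all $\lambda$ with $(\bA^\top\lambda)_U=g'_U$ for some $g'\in\partial f(\xs)$, take the one of least norm. It satisfies $\|\lambda\|_2\le r$. This $\lambda$, and all the events used so far, depend only on the columns in $U$.

Given those columns, each sum $\sum_{v\in T_w}(\tA_v^\top\lambda_v)_j$ with $j\notin U$ is centred Gaussian with variance at most $r^2$. Let $M$ be the largest absolute value of these sums. Then $\Prob(M\ge1)\le2nd\,e^{-1/(2r^2)}$, which tends to zero by the choice of $r$ and because $n\le N=d^{o(1)}$.

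\textbf{Part (a), uniqueness.} Assume $M<1$, and let $\bA h=0$ and $f(\xs+h)\le f(\xs)$. Since $f$ is a sum over coordinates and $\langle\bA^\top\lambda,h\rangle=0$, we obtain from \eqref{eq:deriv} and \eqref{eq:dual} that
\begin{align*}
0\ge f'(\xs;h)&=f'(\xs;h_U)+f(h_{U^c})\ge\langle\bA^\top\lambda,h_U\rangle+f(h_{U^c})\\
&=f(h_{U^c})-\langle\bA^\top\lambda,h_{U^c}\rangle\ge(1-M)f(h_{U^c}).
\end{align*}
Thus $h=h_U$, and \eqref{eq:onU} gives $h=0$. \qed

\subsection{Proof of Theorem \ref{thm:tvlower}}
Let $\xs\ne0$ be $(G,s,s')$-sparse, so that $|U|\le s+ns'$. Take $t^2=\frac12\log d$. Since $Q(t)\gtrsim e^{-t^2}=d^{-1/2}$, the assumption on $d$ gives $(d-|U|)Q(t)\ge16N$. By Lemma \ref{lem:fail}, Markov's inequality and $N\ge2$,
\[
\frac12\le\frac2{\En\log d}+2e^{-4},\qquad\text{and hence}\qquad\En\log d\le5 .
\]
It remains to find signals of large energy. Let $u_0,u_1,u_2,\dots$ be indicator vectors of disjoint sets of sizes $s,s',s',\dots$. Both signals below have $\xs_1=u_0$. For $j\in\Supp(u_0)$, every subgradient has $\sum_vg_{vj}=1$, since the edge terms cancel in the sum. By Cauchy--Schwarz, these coordinates contribute at least $s/N$ to $\En$.

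\textbf{Part (a).} Let $\xs_v=u_0+\mathbf 1\{r_v\text{ is odd}\}u_1$. For $j\in\Supp(u_1)$ and $v\ne1$, every subgradient has $|g_{vj}|=\Deg(v)\ge1$. Therefore
\[
\En\ge\frac sN+s'\sum_{v\ne1}\frac1{N_v}\ge\frac{s+(n-1)^2s'}N .
\]

\textbf{Part (b).} Let $\xs_v=u_0+u_1+\dots+u_{r_v}$. Let $1\le i\le\lceil D/4\rceil\le(n+2)/4$ and $j\in\Supp(u_i)$. Every subgradient has $g_{vj}=1$ at the $n-i$ nodes with $r_v\ge i$, and $|g_{vj}|\le1$ at the other $i-1$ non-root nodes. Since $|\sum_vg_{vj}|\le1$, we get $|g_{1j}|\ge n-2i\ge n/4$. The set $W=\{v:r_v\ge\lceil D/4\rceil\}$ has at least $n/2$ elements, and
\[
\En\ge\frac sN+\frac{Ds'}4\Big(\frac{n^2}{16N_{\rm Root}}+\sum_{v\in W}\frac1{N_v}\Big).
\]
The last sum is at least $n^2/(4N)$. With equal non-root sample sizes it is also at least $n/(2N_{\text{Non-root}})$. All the claims now follow from $\En\log d\le5$. \qed

\subsection{Proofs of Propositions \ref{prop:count}--\ref{prop:pair}}\label{app:props}
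\begin{proof}[Proof of Proposition \ref{prop:count}]
Consider two subspaces of $(G,s,s')$-sparse signals. The first consists of the constant collections supported on $s$ fixed coordinates. The second consists of the collections that vanish away from a node $v\ne1$ and are supported on $s'$ fixed coordinates. If $N<s$ or $N_v<s'$, the measurement map has a non-trivial kernel on the corresponding subspace. Draw $\xs$ from a standard Gaussian law on that subspace, independently of the designs. Given the designs and the data, $\xs$ is Gaussian on an affine space of positive dimension, so the decoder is correct with probability zero. By Fubini's theorem, some fixed signal is recovered with probability zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
The kernel of $A_v$ contains a non-zero vector $u=u_1+\dots+u_D$ with each $u_i$ being $s'$-sparse. Choose a path $1=w_0,w_1,\dots,w_{D-2}$ that avoids $v$, and give $w_i$ the signal $u_1+\dots+u_i$, so that the root has signal $0$. Attach every remaining node other than $v$ to the root, with signal $0$. Now either attach $v$ to the root with signal $-u_D$, or attach it to $w_{D-2}$ with signal $u_1+\dots+u_{D-1}$. Both trees have diameter at most $D$, and each collection is sparse for its tree. The two collections differ only at $v$, where they differ by $u$.
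\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Take $\tau_v=p_v$, and let $\Phi$ consist of $\sqrt N\,\mathbf 1_V$ and the vectors $(\sqrt{N_{\min}}/p_v)\mathbf 1_{\{v\}}$. We may then take $\rho=1$. The decomposition $h_v=\bar h_V+(h_v-\bar h_V)$ has coefficients $\bar h_V/\sqrt N$ and $p_v(h_v-\bar h_V)/\sqrt{N_{\min}}$. By Jensen's inequality their $\ell_1$ norms sum to at most $f_{\rm P}(h)$, so $\Phi$ represents $f=f_{\rm P}$. Each $\xs_v$ is $(s+Ds')$-sparse and each $\xs_v-\xs_w$ is $Ds'$-sparse. Hence
\[
f_{\xs}(h)\le\Big(\sqrt{\frac{s+Ds'}N}+2\sqrt{\frac{Ds'}{N_{\min}}}\Big)\|h\|_\tau ,
\]
and Lemma \ref{lem:cone} applies.
\end{proof}

\section{Proofs for Noisy Case}\label{app:noisy}

\subsection{Proof of Theorem \ref{thm:noisytree}}
We use a result of Zhang \cite{Zhang} in the form given in \cite[Theorem 6.25]{FR}. If $\delta_{13k}(A)\le1/7$ and $y=A\Delta+e$ with $\|\Delta\|_0\le k$, then the $12k$-sparse vector ${\rm OMP}_k(A,y)$ satisfies
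\begin{equation}\label{eq:omp}
\|y-A\,{\rm OMP}_k(A,y)\|_2\le C_1\|e\|_2
\end{equation}
for an absolute constant $C_1$. We condition on the noise throughout.

\textbf{Leaving one node out.} For $v\ne1$, run the algorithm on $V\setminus\{v\}$ and call its outputs $\xh^{(v)}_w$. They are independent of $A_v$. Until $v$ is selected, the best pair in the full run is also the best pair that does not involve $v$, so the two runs make the same choices. Consequently,
\begin{equation}\label{eq:loo}
\xh_w=\xh_w^{(v)}\qquad\text{whenever $w$ is decoded before $v$.}
\end{equation}
Apply Lemma \ref{lem:iso} to each matrix conditionally on the others, and take a union bound over fewer than $2n^2$ events. With probability at least $1-\epsilon$, the matrix $A_1$ is $(s,0)$-isometric, and for all $v\ne1$ and $w\ne v$ the matrix $A_v$ is $(k,u)$-isometric for both $u=\xs_v-\xh^{(v)}_w$ and $u=\xs_w-\xh^{(v)}_w$. We work on this event.

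\textbf{Error recursion.} Write $e_v=\|\xh_v-\xs_v\|_2$ and $q_v=\lceil r_v/m\rceil$. The vector $\xh_1-\xs_1$ is $13s$-sparse, so \eqref{eq:iso} and \eqref{eq:omp} give $e_1\le2(C_1+1)\eta$.

Let $v\ne1$. Along a shortest path from the root, choose nodes $1=v_0,v_1,\dots,v_{q_v}=v$ with $q_{v_i}=i$ and with consecutive distances at most $m$. Their consecutive signal differences are $k$-sparse. Just before $v$ is selected, let $v_i$ be the first of these nodes outside $R$, and put $v'=v_i$ and $w'=v_{i-1}\in R$. Then
\[
y_{v'}-A_{v'}\xh_{w'}=A_{v'}(\xs_{v'}-\xs_{w'})+\big[A_{v'}(\xs_{w'}-\xh_{w'})+\xi_{v'}\big].
\]
By \eqref{eq:loo} and \eqref{eq:iso}, the term in brackets has norm at most $2e_{w'}+\eta$. By \eqref{eq:omp}, the pair $(v',w')$ has residual at most $C_1(2e_{w'}+\eta)$. The same bound then holds for the selected pair $(v,w)$.

By \eqref{eq:loo}, $\xs_v-\xh_v$ is $\xs_v-\xh^{(v)}_w$ minus a $12k$-sparse vector. So \eqref{eq:iso} gives
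\[
e_v\le2\|A_v(\xs_v-\xh_v)\|_2\le2\big(\|y_v-A_v\xh_v\|_2+\eta\big)\le4C_1e_{w'}+2(C_1+1)\eta .
\]
Since $q_{w'}<q_v$, induction on $q_v$ yields $e_v\le(6C_1+2)^{1+q_v}\eta$. \qed

\subsection{Proof of Theorem \ref{thm:noisyconvex}}
Let $h=\xh-\xs$. Since $\xs$ is feasible, $f(\xs+h)\le f(\xs)$ for the penalty $f$ in question. By \eqref{eq:deriv}, we may apply \eqref{eq:cone} with the parameters found in Appendices \ref{app:ms} and \ref{app:tv}.

In part (a), feasibility of $\xh$ and $\xs$ gives $\sum_vp_v\|A_vh_v\|_2\le2\eta$. Hence $\sum_vp_v\|h_v\|_2\le16K^2\eta$. In part (b), feasibility gives $\sum_v\|A_vh_v\|_2^2\le4\eta^2$. Hence, by Cauchy--Schwarz,
\[
f_{\rm TV}(h)\le16K^2\sum_v\gamma_v\|A_vh_v\|_2\le32K^2\Big(\sum_v\gamma_v^2\Big)^{1/2}\eta .
\]
This completes the proof. \qed

\end{document}
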